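\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\defn}[1]{\textbf{\emph{\boldmath #1}}}
\newcommand{\prot}[1]{\textnormal{\textsc{#1}}}
\newcommand{\pstep}[1]{\par\medskip\noindent\textbf{#1}}

\title{Local Broadcast Against an Oblivious Link Scheduler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dual graph model of radio networks, a connected graph of reliable links is
supplemented by unreliable links, which an adversarial \emph{scheduler} turns on
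and off. The local broadcast problem asks that every node with a broadcaster among
its reliable neighbors receive a message from some broadcaster. When the scheduler
is oblivious, the complexity of this problem on $n$-node networks has been known
since 2013 to lie between $\Omega(\sqrt n/\log n)$ and $O(n)$ rounds.

We show that the answer is $\Theta(n/\log n)$. The lower bound holds even if the
reliable links form a path, and even if the nodes have identifiers, a global clock,
collision detection, and messages of any length. The upper bound holds with high
probability and against an online adaptive scheduler. The two types of scheduler
therefore lead to the same worst-case complexity.

We also determine the dependence on the diameter $D$, up to polylogarithmic factors.
Against an oblivious scheduler, $\Omega(\min\{D,n/\log n\})$ rounds are necessary
and $O((D+\log n)\log^2 n)$ rounds are sufficient. Finally, we show that without
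collision detection it takes $\Omega(n/\log n)$ rounds to compute a maximal
independent set of a path.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a \defn{radio network}, $n$ nodes communicate in synchronous rounds. In each
round a node either transmits or listens, and a listener receives a message only if
exactly one of its neighbors transmits. One of the most basic tasks in such a
network is \defn{local broadcast}: some nodes are \defn{broadcasters}, and every
node next to a broadcaster must receive at least one broadcaster's message. If the
links never change, then the Decay protocol of Bar-Yehuda, Goldreich, and
Itai~\cite{BGI92} does this in $O(\log^2 n)$ rounds.

Real wireless links do change. The \defn{dual graph model}~\cite{CMS04,KLNOR10}
captures this with two graphs $G\subseteq G'$. The edges of $G$ are reliable. The
other edges of $G'$ are controlled by a \defn{scheduler}, which decides in each
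round which of them are present. An extra edge can deliver a message, but it can
also cause a collision that destroys one. The cost of local broadcast in this model
is governed by two questions:
\begin{enumerate}
\item \textbf{What the scheduler sees:} Does it see the transmissions of the current
round (\emph{offline adaptive}), only those of earlier rounds (\emph{online
adaptive}), or none at all (\emph{oblivious})?
\item \textbf{Where the unreliable links can be:} Are they confined to nodes that
are geographically close, or is $G'$ arbitrary?
\end{enumerate}
An offline adaptive scheduler can force $\Omega(n)$ rounds (see
\cite{KLNOR10,GHLN12,GLN13}), and nodes numbered $1,\ldots,n$ can match this by
taking turns. Ghaffari, Lynch, and Newport~\cite{GLN13} studied the two weaker
schedulers. They proved a lower bound of $\Omega(n/\log n)$ for the online adaptive
scheduler and a lower bound of $\Omega(\sqrt n/\log n)$ for the oblivious one. They
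also showed that, against an oblivious scheduler, polylogarithmic time is enough in
geographic networks. Later protocols for local broadcast likewise rely on
geography~\cite{LN15} or on limits to how quickly the scheduler's behavior can
change~\cite{GLNP18}.

This leaves a quadratic gap in the unrestricted oblivious case. What is the true
cost of local broadcast when the schedule is fixed in advance and the network is
arbitrary?

There is a natural reason to suspect that it is about $\sqrt n$. An oblivious
scheduler is harmful only when it can predict how many nodes will transmit, and
nodes that share random bits can make this number unpredictable. Nodes that are
close in $G$ might hope to exchange such bits. The lower bound of~\cite{GLN13}
prevents this for $T$ rounds by placing the relevant nodes at the ends of separate
paths of length $T$, and it needs more than $T$ such nodes. Both requirements can be
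met only if $T=O(\sqrt n)$. To go further, the scheduler must stop \emph{adjacent}
nodes from exchanging bits, although it cannot see what they do and cannot remove
the link between them. We show that it can.

\paragraph{Results.} We begin with an upper bound, which saves a logarithmic factor
over taking turns.

\begin{theorem}
\label{thm:upper}
Suppose the nodes know $n$. There is a protocol (the \prot{One-Shot} protocol) that,
on every network and against every online adaptive scheduler, solves local broadcast
in $O(n/\log n)$ rounds with probability at least $1-1/n$. It uses neither
identifiers nor collision detection.
\end{theorem}

Transmitting with a fixed probability $\Theta((\log n)/n)$ serves a given receiver
in $O(n/\log n)$ \emph{expected} rounds; see~\cite{GLNP18} for protocols of this
kind. That approach needs $\Theta(n)$ rounds to succeed with high probability.
Theorem~\ref{thm:upper} avoids the loss by having each broadcaster transmit exactly
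once per phase.

Our main result is that an oblivious scheduler already forces this many rounds.

\begin{theorem}
\label{thm:lower}
Let $G$ be the path on $n$ nodes and let $G'$ be the complete graph. For every
protocol, there are a set of broadcasters, an assignment of processes to nodes, and
an oblivious scheduler under which local broadcast takes $\Omega(n/\log n)$ rounds
with probability at least $1-1/n$. This holds even with identifiers $1,\ldots,n$, a
global clock, collision detection, and messages of any length.
\end{theorem}

Together, the two theorems say that local broadcast has complexity
$\Theta(n/\log n)$ against both oblivious and online adaptive schedulers.
Theorem~\ref{thm:lower} follows from a stronger statement
(Theorem~\ref{thm:blackout}): the scheduler can keep most of the nodes from
receiving \emph{any} message for $\Omega(n/\log n)$ rounds.

The proof adapts an idea that Bender et al.~\cite{BFK26} recently used for
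contention resolution on a single channel. Their scheduler reasons about a
\emph{ghost process}, in which certain rounds end in a collision by decree. It
builds the schedule one round at a time, and it decrees a collision exactly when the
expected contention in the ghost process is high enough that a real collision is
almost certain. Classifying rounds as dense or sparse by their expected contention
also appears in~\cite{GLN13}, as does the use of long paths to delay outside
influence.

In the ghost process of~\cite{BFK26} the players never interact, so a Chernoff bound
applies. In ours they do interact, because messages cross reliable links in every
round that is not jammed. A single relayed message can silence a long stretch of the
path, so high expected contention no longer implies a likely collision. We deal with
this in two steps. First, we count only transmissions across edges that have never
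been used, and we show that these are nearly pairwise independent. This gives a
transmission with \emph{constant} probability in one stretch of the path. Second, we
shuffle the processes among $\Theta(\log n)$ stretches, which makes a collision
almost certain.

In Section~\ref{sec:diameter}, we consider networks in which $G$ has small diameter.
An online adaptive scheduler can force $\Omega(n/\log n)$ rounds even when the
diameter is constant~\cite{GLN13}. An oblivious scheduler cannot, and the diameter
turns out to be the parameter that controls its power.

\begin{theorem}
\label{thm:diameter}
Consider local broadcast against an oblivious scheduler, on $n$-node networks in
which $G$ has diameter at most $D$.
\begin{enumerate}[label=(\alph*)]
\item There is a protocol that solves the problem in $O((D+\log n)\log^2 n)$ rounds
with probability at least $1-1/n$. It does not need to know $D$.
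\item For every $D\ge 800$, there is such a network on which every protocol can be
forced to take $\Omega(\min\{D,n/\log n\})$ rounds with probability at least
$1-1/n$, under the same assumptions as in Theorem~\ref{thm:lower}.
\end{enumerate}
\end{theorem}

Part (a) is a simple variation on the global broadcast protocol of~\cite{GLN13} and
the \prot{Guess-a-Scale} protocol of~\cite{BFK26}. Part (b) says that, up to
polylogarithmic factors, this seemingly local problem costs as much as sending a
message across the whole network.

Finally, in Section~\ref{sec:mis}, we show that the lower bound reaches beyond
broadcast. Without collision detection, computing a maximal independent set of a
path also takes $\Omega(n/\log n)$ rounds against an oblivious scheduler
(Corollary~\ref{cor:mis}). For earlier lower bounds on such structuring problems in
the dual graph model, see Newport~\cite{New14}.

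\section{Preliminaries}
\label{sec:prelims}

We use the model of~\cite{GLN13}. We write $\log$ for the logarithm to base $2$, and
we assume throughout that $n$ is sufficiently large.

\paragraph{Networks and processes.} A \defn{network} is a pair of undirected graphs
$G\subseteq G'$ on the same $n$ nodes, where $G$ is connected. Neighbors in $G$ are
called \defn{reliable neighbors}. A \defn{protocol} consists of $n$
\defn{processes}, with identifiers $1,\ldots,n$. Before the execution, an adversary
picks an \defn{assignment}, which is a bijection between processes and nodes. The
processes are not told the assignment. Once it is fixed, we identify each node with
its process.

All processes start in round $1$, so they have a global clock, and they know $n$.
Each process has its own random string, and these strings are independent. In the
lower bounds, we allow the protocol to depend on $G$ and $G'$.

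\paragraph{Rounds and feedback.} In round $t$, the scheduler picks a graph $G_t$
with $G\subseteq G_t\subseteq G'$, and each node either listens or transmits a
message of any length. A listener \defn{receives} a message if exactly one of its
neighbors in $G_t$ transmits. It hears \defn{silence} if none does, and
\defn{noise} if two or more do. With \defn{collision detection} a listener can tell
silence from noise, and without it the two look the same. A transmitter gets no
feedback.

The action of a process in round $t$ is a function of its input, its random string,
and its feedback in earlier rounds. We may assume that this function is defined for
every feedback sequence, by letting the process listen wherever it is undefined.

\paragraph{The scheduler.} The scheduler knows the protocol and the assignment. An
\defn{oblivious} scheduler chooses all of $G_1,G_2,\ldots$ in advance. An
\defn{online adaptive} scheduler chooses $G_t$ after seeing rounds $1,\ldots,t-1$,
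but before the coins of round $t$ are flipped.

\paragraph{Local broadcast.} Each node is told whether it belongs to the set $B$ of
broadcasters, and each broadcaster holds a message. A \defn{receiver} is a node with
a reliable neighbor in $B$. The problem is solved once every receiver has received
the message of some broadcaster, over a link of either type. In our lower bounds
some receiver gets no message at all, so they also apply to variants of the problem
that allow relaying or that insist on a reliable sender.

\section{Basic Tools}
\label{sec:tools}

We will need three lemmas. The first is used in the upper bounds, and the other two
in the lower bound.

\paragraph{The reception lemma.} The first lemma is the standard estimate for the
probability of a lone transmission.

\begin{lemma}[Reception lemma]
\label{lem:reception}
Let $p\le 1/2$ and $J\ge 1$. Suppose that $J$ neighbors of a node $v$ in $G_t$ each
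transmit with probability $p$, that its other neighbors listen, and that $v$
transmits with probability at most $p$, all independently. Then $v$ receives a
message with probability at least $Jp\cdot 4^{-Jp}$.
\end{lemma}

\begin{proof}
The probability is at least $Jp(1-p)^{J-1}\cdot(1-p)$. By the concavity of
$\ln(1-p)$, we have $1-p\ge 4^{-p}$ for $0\le p\le 1/2$.
\end{proof}

\paragraph{The second-moment lemma.} The second lemma turns a bound on pairwise
correlations into a lower bound on the probability of a union.

\begin{lemma}[Second-moment lemma]
\label{lem:second}
Let $E_1,\ldots,E_N$ be events such that $\sum_i\Prb[E_i]\ge 1$ and
$\Prb[E_i\cap E_j]\le 2\,\Prb[E_i]\,\Prb[E_j]$ for all $i\ne j$. Then, with
probability at least $1/3$, at least one of the events occurs.
\end{lemma}

\begin{proof}
Let $X$ be the number of events that occur, and let $m=\E[X]\ge 1$. Then
$\E[X^2]\le m+2m^2\le 3m^2$. By the Cauchy--Schwarz inequality,
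$\Prb[X>0]\ge m^2/\E[X^2]\ge 1/3$.
\end{proof}

\paragraph{The shuffling lemma.} We would like to give several parts of the network
independent and identically distributed processes. This is impossible, since each
process can be used only once. The third lemma provides a substitute. It rests on
the permanent inequality of Carlen, Lieb, and Loss~\cite{CLL06}, which in
probabilistic form says the following. If $P$ is a set of size $K$, if
$\sigma\colon\{1,\ldots,K\}\to P$ is a uniformly random bijection, and if
$g_1,\ldots,g_K\colon P\to[0,\infty)$, then
\begin{equation}
\label{eq:cll}
  \E\Big[\prod_{b=1}^K g_b(\sigma(b))\Big]
  \;\le\; \prod_{b=1}^K\Big(\frac1K\sum_{x\in P}g_b(x)^2\Big)^{1/2}.
\end{equation}

Let $P_1,\ldots,P_\ell$ be disjoint sets of $K$ processes each, and let
$\sigma_j\colon\{1,\ldots,K\}\to P_j$ be independent uniformly random bijections.
For $1\le b\le K$, define the \defn{row} $Z_b$ to be the list whose $j$-th entry is
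the process $\sigma_j(b)$ together with its random string.

\begin{lemma}[Shuffling lemma]
\label{lem:shuffle}
The rows have the following properties.
\begin{enumerate}[label=(\alph*)]
\item All rows have the same distribution, and the $\ell$ entries of any one row are
mutually independent.
\item For any bounded nonnegative functions $f_1,\ldots,f_K$,
\[
  \E\Big[\prod_{b=1}^K f_b(Z_b)\Big]\;\le\;\prod_{b=1}^K\E\big[f_b(Z_b)^2\big]^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the $\sigma_j$ are uniform and independent and the $P_j$ are
disjoint.

For part (b), condition on $\sigma_1,\ldots,\sigma_\ell$. Different rows then use
the random strings of different processes. So the conditional expectation of the
product is $\prod_b g_b(\sigma_1(b),\ldots,\sigma_\ell(b))$, where $g_b$ is the
expectation of $f_b$ given the processes in row $b$. By Jensen's inequality,
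$\E[g_b^2]\le\E[f_b^2]$. It therefore suffices to show that
$\E[\prod_b g_b]\le\prod_b\E[g_b^2]^{1/2}$ for all nonnegative functions $g_b$.

We use induction on $\ell$; the case $\ell=0$ is trivial. Define
\[
  h_b(x_1,\ldots,x_{\ell-1})
  =\Big(\frac1K\sum_{x\in P_\ell}g_b(x_1,\ldots,x_{\ell-1},x)^2\Big)^{1/2},
\]
so that $\E[h_b^2]=\E[g_b^2]$. Fixing $\sigma_1,\ldots,\sigma_{\ell-1}$ and
applying~\eqref{eq:cll} to $\sigma_\ell$ gives $\E[\prod_b g_b]\le\E[\prod_b h_b]$.
The inductive hypothesis for the functions $h_b$ completes the proof.
\end{proof}

\section{The General Setting: Arbitrary Networks on \texorpdfstring{\boldmath $n$}{n} Nodes}
\label{sec:general}

In this section, we prove that local broadcast takes $\Theta(n/\log n)$ rounds in
the worst case. The upper bound allows an online adaptive scheduler, and the lower
bound uses only an oblivious one.

\subsection{The \texorpdfstring{\prot{One-Shot}}{One-Shot} Protocol}

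Let $M=\lceil 16n/\ln n\rceil$. The \prot{One-Shot} protocol runs $12$ \defn{phases}
of $M$ rounds each, and we label the rounds of a phase by a countdown
$\rho=M,M-1,\ldots,1$. At the start of a phase, every broadcaster becomes
\defn{armed}. In round $\rho$, each armed broadcaster flips a fresh coin and, with
probability $1/\rho$, transmits its message and stops being armed. All other nodes
listen. Thus each broadcaster transmits exactly once per phase, in a uniformly random
round, independently of the other broadcasters and of the schedule.

Consider a receiver $r$ with a reliable neighbor $b\in B$. To spoil the one
transmission of $b$, the scheduler must connect $r$ to other armed broadcasters
without knowing when $b$ will transmit. The expected number of transmitters in a
round is only a small multiple of $\ln n$. As a result, these extra links are much
more likely to deliver a message to $r$ than to cause a collision with $b$.

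\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a receiver $r$, a reliable neighbor $b\in B$ of $r$, and a phase, and condition
on everything before that phase. We will show that $r$ receives nothing during the
phase with probability at most $n^{-1/4}$. It follows that $r$ receives nothing in
all $12$ phases with probability at most $n^{-3}$, and a union bound over $r$ proves
the theorem.

\pstep{Two unlikely events.} Call round $\rho$ \defn{early} if $\rho\ge\sqrt n$. The
probability that $b$ transmits in a round that is not early is at most $\sqrt n/M$.

Call round $\rho$ \defn{crowded} if it begins with more than $(\rho\ln n)/8$ armed
broadcasters. The number of armed broadcasters is binomial, with mean at most
$n\rho/M\le(\rho\ln n)/16$. By a Chernoff bound, an early round is crowded with
probability at most $e^{-(\sqrt n\ln n)/48}$. So the probability that some early
round is crowded is at most $1/n$.

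\pstep{Receptions are more likely than wasted shots.} Call a round \defn{regular} if
it is early and not crowded, and if, when it begins, $b$ is armed and $r$ has
received nothing in this phase. Condition on a history that makes round $\rho$
regular, and on the graph that the scheduler picks for that round. Let $J$ be the
number of armed neighbors of $r$ in this graph. Since $b$ is one of them,
$1\le J\le(\rho\ln n)/8$.

Let $S$ be the event that $r$ receives a message in the round. By
Lemma~\ref{lem:reception},
\[
  \Prb[S]\;\ge\;\frac J\rho\cdot 4^{-J/\rho}\;\ge\;\frac J\rho\cdot n^{-1/5}.
\]
Let $W$ be the event that $b$ transmits in the round and $r$ receives nothing. For
this to happen, either $r$ or one of its other $J-1$ armed neighbors must transmit
as well. Hence
\[
  \Prb[W]\;\le\;\frac1\rho\cdot\frac J\rho\;\le\;\frac{n^{1/5}}{\rho}\,\Prb[S]
  \;\le\;n^{-3/10}\,\Prb[S].
\]

\pstep{Combining the bounds.} At most one regular round of the phase contains a
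reception by $r$. Summing the last inequality over the rounds, the probability that
$W$ occurs in some regular round is therefore at most $n^{-3/10}$. If $r$ receives
nothing during the phase, then the round in which $b$ transmits is not early, or is
early and crowded, or is a regular round in which $W$ occurs. These possibilities
have total probability at most
\[
  \frac{\sqrt n}{M}+\frac1n+n^{-3/10}\;\le\;n^{-1/4}. \qedhere
\]
\end{proof}

\subsection{A Matching Lower Bound}
\label{sec:lower}

We prove the lower bound in a form that we can reuse later. A \defn{leg} of length
$\ell$ is a path $v_1,\ldots,v_\ell$ in $G$ whose inner nodes
$v_2,\ldots,v_{\ell-1}$ have degree $2$ in $G$. We say that $v_j$ is at
\defn{position} $j$.

\begin{theorem}[Blackout theorem]
\label{thm:blackout}
Let $0<\epsilon<1$, let $T\ge1$ be an integer, and set
\[
  C=\lceil 100/\epsilon\rceil,\qquad K=\lceil C\ln n\rceil,\qquad \ell=CT.
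\]
Suppose that $G'$ is complete and that $G$ contains $K$ node-disjoint legs of length
$\ell$. Fix inputs for the nodes, such that the input of a leg node depends only on
its position. Fix any protocol, which may use collision detection, and any set $P$
of $K\ell$ processes.

Then there are an assignment that places $P$ on the legs and an oblivious scheduler
under which, with probability at least $1-n^{-2}$, at most $\epsilon K\ell$ leg
nodes receive a message during the first $T$ rounds.
\end{theorem}

\begin{proof}
Split $P$ arbitrarily into sets $P_1,\ldots,P_\ell$ of size $K$, and draw
$\sigma_1,\ldots,\sigma_\ell$ as in Lemma~\ref{lem:shuffle}. Place process
$\sigma_j(b)$ at position $j$ of leg $b$, and place the remaining processes in any
fixed way. We work with this random assignment and fix it at the end of the proof.

The scheduler uses two kinds of rounds:
\begin{itemize}[itemsep=2pt]
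\item in a \defn{dense} round, $G_t$ is the complete graph;
\item in a \defn{sparse} round, $G_t=G$.
\end{itemize}
Write $\tau_t$ for the kind of round $t$. The sequence $\tau_1,\ldots,\tau_T$ will
be deterministic, and it will not depend on the $\sigma_j$.

\pstep{The ghost process.} A \defn{ghost leg} is a path on positions
$1,\ldots,\ell$, with no connection to anything else. Its nodes run the processes of
one row, with the random strings of that row and the inputs of their positions. In a
sparse round, the usual rules apply on the path. In a dense round, every listener
hears noise, regardless of who transmits.

For each $b$, let ghost leg $b$ be the one driven by row $Z_b$. By
Lemma~\ref{lem:shuffle}(a), the ghost legs are identically distributed. Until we say
otherwise, all events refer to a single ghost leg.

We call $\{j,j+1\}$ \defn{edge $j$}. An edge is \defn{intact} at round $t$ if neither
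of its endpoints has transmitted in a sparse round before round $t$. Define the
events
\begin{align*}
  I_{j,t}&=\{\text{edge $j$ is intact at round $t$}\},\\
  L_{j,t}&=I_{j,t}\cap\{\text{node $j$ transmits in round $t$}\},\\
  R_{j,t}&=I_{j,t}\cap\{\text{node $j+1$ transmits in round $t$}\}.
\end{align*}
These events are defined as soon as $\tau_1,\ldots,\tau_{t-1}$ have been chosen,
since the actions in round $t$ depend only on earlier feedback.

The nodes of a ghost leg are not independent. However, no information has crossed an
intact edge, and this limits the correlations between the events above.

\begin{claim}
\label{clm:cut}
For any $\tau_1,\ldots,\tau_{t-1}$ and any edges $i<j$,
\begin{align*}
  \Prb[I_{i,t}]\cdot\Prb[L_{i,t}\cap L_{j,t}]&\;\le\;\Prb[L_{i,t}]\,\Prb[L_{j,t}],\\
  \Prb[I_{j,t}]\cdot\Prb[R_{i,t}\cap R_{j,t}]&\;\le\;\Prb[R_{i,t}]\,\Prb[R_{j,t}].
\end{align*}
\end{claim}

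\begin{proof}
We prove the first inequality. The second follows by reversing the order of the
positions.

Consider the \defn{cut process}, which runs the same ghost leg on the same row, but
with edge $i$ deleted. It consists of a left piece on positions $1,\ldots,i$ and a
right piece on positions $i+1,\ldots,\ell$. The pieces use disjoint entries of the
row, so they are independent by Lemma~\ref{lem:shuffle}(a).

Edge $i$ affects the feedback only in a sparse round in which one of its endpoints
transmits. So the cut and uncut processes take identical actions up to and including
the first such round. In particular, edge $i$ is intact at round $t$ in the uncut
process if and only if neither endpoint transmits in a sparse round before $t$ in
the cut process. When this happens, the two processes take the same actions in
rounds $1,\ldots,t$.

Define the following events in the cut process:
\begin{itemize}[itemsep=2pt]
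\item $U$: node $i$ does not transmit in a sparse round before $t$;
\item $U'$: the event $U$ occurs, and node $i$ transmits in round $t$;
\item $V$: node $i+1$ does not transmit in a sparse round before $t$;
\item $V'$: the event $V$ occurs, edge $j$ is intact at round $t$, and node $j$
transmits in round $t$.
\end{itemize}
The events $U$ and $U'$ depend only on the left piece. Since $j\ge i+1$, the events
$V$ and $V'$ depend only on the right piece. By the previous paragraph,
\[
  I_{i,t}=U\cap V,\qquad L_{i,t}=U'\cap V,\qquad
  I_{i,t}\cap L_{j,t}=U\cap V',\qquad L_{i,t}\cap L_{j,t}=U'\cap V'.
\]
Using the independence of the pieces,
\begin{align*}
  \Prb[I_{i,t}]\cdot\Prb[L_{i,t}\cap L_{j,t}]
  &\;=\;\Prb[U]\,\Prb[V]\,\Prb[U']\,\Prb[V']\\
  &\;=\;\Prb[L_{i,t}]\cdot\Prb[I_{i,t}\cap L_{j,t}]
  \;\le\;\Prb[L_{i,t}]\,\Prb[L_{j,t}]. \qedhere
\end{align*}
\end{proof}

\pstep{The scheduler.} Call a node \defn{central} if its position lies between $T+1$
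and $\ell-T$, inclusive, and call an edge central if both of its endpoints are.
Suppose that $\tau_1,\ldots,\tau_{t-1}$ have been chosen. Say that edge $j$ is
\defn{tracked} in round $t$ if it is central and $\Prb[I_{j,t}]\ge 1/2$, and define
\[
  \mu_t\;=\;\sum_{j\text{ tracked in round }t}\big(\Prb[L_{j,t}]+\Prb[R_{j,t}]\big).
\]
The scheduler makes round $t$ dense if $\mu_t>2$, and sparse otherwise. Both the set
of tracked edges and the number $\mu_t$ are determined by the protocol, the inputs,
the sets $P_j$, and $\tau_1,\ldots,\tau_{t-1}$. The whole schedule can therefore be
computed in advance. (The rounds after $T$ play no role, and we make them sparse.)

\pstep{Dense rounds have two transmitters.} Let $t\le T$ be a dense round. Then the
sum of $\Prb[L_{j,t}]$ over the tracked edges exceeds $1$, or the sum of
$\Prb[R_{j,t}]$ does. A tracked edge is intact with probability at least $1/2$. So,
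by Claim~\ref{clm:cut}, the corresponding family of events satisfies the hypotheses
of Lemma~\ref{lem:second}. It follows that, with probability at least $1/3$, some
central node of the ghost leg transmits in round $t$.

Now consider all $K$ ghost legs. Let $Q_b$ be the event that no central node of
ghost leg $b$ transmits in round $t$. This event is determined by $Z_b$ and has
probability at most $2/3$. If the ghost legs have at most one central transmitter in
total, then $Q_b$ occurs for all $b$ except possibly one value $b^*$. For each choice
of $b^*$, apply Lemma~\ref{lem:shuffle}(b) with $f_{b^*}=1$ and with $f_b$ the
indicator of $Q_b$ for $b\ne b^*$. This gives
\[
  \Prb[\,\text{at most one central transmitter in round $t$}\,]
  \;\le\;K\,(2/3)^{(K-1)/2}\;\le\;K\,n^{-10},
\]
where the last step uses $(K-1)/2\ge K/4\ge 25\ln n$.

Let $\mathcal F$ be the event that, in every dense round $t\le T$, at least two
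central nodes of the $K$ ghost legs transmit. Since $TK\le K\ell\le n$, a union
bound gives
\begin{equation}
\label{eq:faithful}
  \Prb[\mathcal F]\;\ge\;1-n^{-9}.
\end{equation}

\pstep{The ghost process matches the real execution.} Run the real execution and the
$K$ ghost legs on the same rows, and suppose that $\mathcal F$ occurs. We show by
induction on $t=0,1,\ldots,T$ that every leg node whose position lies in
$[t+1,\ell-t]$ gets the same feedback in rounds $1,\ldots,t$ as its ghost copy. The
case $t=0$ is trivial.

Suppose that the statement holds for $t-1$. Then every leg node with position in
$[t,\ell-t+1]$ takes the same action in round $t$ as its ghost copy, and these nodes
include all central nodes. If round $t$ is dense, it follows that at least two nodes
transmit in the real execution. Since $G_t$ is complete, every listener hears noise,
as it does in the ghost process. If round $t$ is sparse, consider a node at position
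$j\in[t+1,\ell-t]$. It is an inner node of its leg, so its only neighbors are at
positions $j-1$ and $j+1$. Both lie in $[t,\ell-t+1]$, so the node gets the same
feedback as its ghost copy. This completes the induction.

In particular, if $\mathcal F$ occurs, then every central node gets the same feedback
as its ghost copy throughout the first $T$ rounds.

\pstep{Few edges are ever used.} We return to a single ghost leg. Let
$d_{j,t}=\Prb[I_{j,t}]-\Prb[I_{j,t+1}]\ge 0$. If round $t$ is dense, then
$d_{j,t}=0$. If it is sparse, then $d_{j,t}\le\Prb[L_{j,t}]+\Prb[R_{j,t}]$ and
$\mu_t\le 2$. Hence
\begin{equation}
\label{eq:budget}
  \sum_{t=1}^T\ \sum_{j\text{ tracked in round }t} d_{j,t}\;\le\;2T.
\end{equation}

Fix a central edge $j$, and let $p_j=1-\Prb[I_{j,T+1}]$. If the edge is tracked in
all of the rounds $1,\ldots,T$, then it contributes exactly $p_j$ to the left side
of~\eqref{eq:budget}. Otherwise, let $t$ be the first round in which it is not
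tracked. The edge then contributes at least
$d_{j,1}+\cdots+d_{j,t-1}=1-\Prb[I_{j,t}]>1/2$. In both cases it contributes at
least $p_j/2$, and so
\[
  \sum_{j\text{ central}}p_j\;\le\;4T.
\]

Call a ghost node \defn{sheltered} if it has two central edges and both are intact
at round $T+1$. A sheltered node receives no message in the first $T$ rounds: dense
rounds give it only noise, and its neighbors do not transmit in sparse rounds. There
are $2T+2$ nodes that do not have two central edges. Every other unsheltered node is
an endpoint of a central edge that is not intact at round $T+1$. So the expected
number of unsheltered nodes is at most $2T+2+2\cdot4T\le 12T$.

\pstep{Combining the bounds.} Let $Y_b\in[0,1]$ be the fraction of the nodes of ghost
leg $b$ that are unsheltered. It is determined by $Z_b$, and we have just shown that
$\E[Y_b]\le 12/C$. By Lemma~\ref{lem:shuffle}(b), and since $4^y\le 1+3y$ for
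$y\in[0,1]$,
\[
  \E\big[2^{Y_1+\cdots+Y_K}\big]\;\le\;\prod_{b=1}^K\E\big[4^{Y_b}\big]^{1/2}
  \;\le\;\Big(1+\frac{36}{C}\Big)^{K/2}\;\le\;e^{18K/C}\;\le\;e^{0.18\,\epsilon K}.
\]
Markov's inequality and $\epsilon K\ge 100\ln n$ now give
\begin{equation}
\label{eq:sheltered}
  \Prb[\,Y_1+\cdots+Y_K>\epsilon K\,]\;\le\;e^{0.18\,\epsilon K}\,2^{-\epsilon K}
  \;\le\;e^{-\epsilon K/2}\;\le\;n^{-50}.
\end{equation}

By~\eqref{eq:faithful} and~\eqref{eq:sheltered}, with probability at least
$1-n^{-2}$, the event $\mathcal F$ occurs and at most $\epsilon K\ell$ ghost nodes
are unsheltered. Sheltered nodes are central, so in this case their real copies
receive no message in the first $T$ rounds. The probability here is over both the
$\sigma_j$ and the random strings. By averaging, some fixed choice of the $\sigma_j$
achieves the same bound over the random strings alone.
\end{proof}

The main lower bound follows by cutting the path into legs.

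\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\epsilon=1/4$, so that $C=400$, and let
$T=\lfloor n/(CK)\rfloor=\Omega(n/\log n)$. The path contains $K$ disjoint legs of
length $\ell=CT$. Let $B$ consist of the leg nodes at odd positions, and give them
all the same message. Then each of the $K\ell/2$ leg nodes at even positions is a
receiver. By Theorem~\ref{thm:blackout}, with probability at least $1-n^{-2}$, at
most $K\ell/4$ of them receive anything in the first $T$ rounds.
\end{proof}

We remark that the proof hides very little from the processes. Each one may know its
position, and only the choice of its leg is random. This choice is what forces a
protocol to treat all legs alike. We do not know whether
Theorem~\ref{thm:blackout} remains true when the processes are told the entire
assignment.

\section{Extending to Networks of Small Diameter}
\label{sec:diameter}

The scheduler of Section~\ref{sec:lower} relies on the nodes being far apart. In this
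section, we show that every oblivious scheduler does.

\paragraph{Why shared randomness helps.} Suppose for a moment that all nodes share a
random string. In each round they can use it to pick a common
$i\in\{1,\ldots,\lfloor\log n\rfloor+1\}$, and every broadcaster can transmit with
probability $2^{-i}$. This is the \prot{Guess-a-Scale} protocol of~\cite{BFK26}, and
it is close to the permuted Decay of~\cite{GLN13}. Whatever the graph $G_t$ is, a
given receiver has a value of $i$ that suits its number of broadcasting neighbors.
It therefore succeeds with probability $\Omega(1/\log n)$ per round, and
$O(\log^2 n)$ rounds suffice for all receivers. So Theorem~\ref{thm:lower} is really
a lower bound on the time needed to create shared randomness.

\paragraph{The \prot{Few-Seeds} protocol.} The nodes do not have to agree on a single
string. It is enough that every broadcaster holds one of $O(\log n)$ strings.

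\begin{definition}[The \prot{Few-Seeds} protocol]
Let $\kappa=\lceil 24\ln n\rceil$. Each node independently becomes a \defn{source}
with probability $(4\ln n)/n$. Each source draws a \defn{seed}, which consists of
independent random values $a_t$ and $i_t$ for each round $t\le n^2$. The bit $a_t$
equals $1$ with probability $1/\kappa$, and $i_t$ is uniform in
$\{1,\ldots,\lfloor\log n\rfloor+1\}$. Every other node keeps the first seed that it
receives.

In odd rounds, every node that holds a seed is \defn{eligible}. In even rounds, only
the broadcasters that hold a seed are eligible. An eligible node looks up $a_t$ and
$i_t$ in its seed and, if $a_t=1$, transmits with probability $2^{-i_t}$. It sends
its seed in odd rounds and its message in even rounds. All other nodes listen.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
We prove the two parts in turn.

\pstep{The upper bound.} There is no source with probability at most $n^{-4}$. By a
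Chernoff bound, there are more than $\kappa$ sources with probability at most
$2^{-\kappa}\le n^{-4}$. Condition on a set of between $1$ and $\kappa$ sources.

Fix a round $t$, and condition on which nodes transmitted in earlier rounds. This
determines which source's seed each node holds. It reveals nothing about the entries
of the seeds for round $t$, since those entries have not yet affected any decision
to transmit. The graph $G_t$ is fixed, because the scheduler is oblivious.

Suppose that a node $v$ has an eligible reliable neighbor, and let $s$ be the seed of
that neighbor. Let $J\ge1$ be the number of eligible neighbors of $v$ in $G_t$ that
hold $s$. With probability at least
$\frac1\kappa(1-\frac1\kappa)^{\kappa-1}\ge\frac1{e\kappa}$, the seed $s$ is the only
one with $a_t=1$. Independently, with probability $1/(\lfloor\log n\rfloor+1)$, it
has $i_t=\lfloor\log J\rfloor+1$. If both events occur, then $p=2^{-i_t}$ satisfies
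$p\le1/2$ and $1/2\le Jp<1$, and Lemma~\ref{lem:reception} gives a reception with
probability at least $1/8$. So $v$ receives a transmission in round $t$ with
probability at least
\[
  q\;=\;\frac{1}{8e\kappa(\lfloor\log n\rfloor+1)}\;=\;\Omega(1/\log^2 n).
\]

Now fix a receiver $r$, a reliable neighbor $b\in B$ of $r$, and a path
$u_0,\ldots,u_d=b$ in $G$ that starts at a source and has $d\le D$. Group the rounds
into consecutive pairs. At the start of a pair, let $u_k$ be the last node on the
path that holds a seed. If $k<d$, say that the pair \defn{makes progress} if
$u_{k+1}$ gets a seed in the odd round. If $k=d$, say that it makes progress if $r$
receives a message in the even round. Each pair makes progress with conditional
probability at least $q$, and $r$ has received a broadcaster's message once $D+1$
pairs have made progress.

Let $N=\lceil(2D+2+24\ln n)/q\rceil$, where we may assume that $D\le n$, so that
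$2N\le n^2$. Among the first $N$ pairs, the number that make progress stochastically
dominates a binomial with mean $Nq$. By a Chernoff bound, it is less than
$Nq/2\ge D+1$ with probability at most $e^{-Nq/8}\le n^{-3}$. A union bound over $r$
shows that $2N=O((D+\log n)\log^2 n)$ rounds suffice with probability at least
$1-2n^{-4}-n^{-2}\ge 1-1/n$.

\pstep{The lower bound.} Take $\epsilon=1/4$ and $C=400$ in
Theorem~\ref{thm:blackout}, and let
\[
  T\;=\;\Big\lfloor\min\Big\{\frac{D}{2C},\ \frac{n-1}{CK}\Big\}\Big\rfloor\;\ge\;1.
\]
Let $G$ be the tree that consists of a hub, $K$ legs of length $\ell=CT$ that are
each attached to the hub by one end, and $n-1-K\ell$ further leaves attached to the
hub. Its diameter is $2\ell\le D$. Let $G'$ be complete, and let $B$ consist of the
leg nodes at odd positions. Exactly as in the proof of Theorem~\ref{thm:lower}, with
probability at least $1-n^{-2}$, some receiver gets no message in the first
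$T=\Omega(\min\{D,n/\log n\})$ rounds.
\end{proof}

Running \prot{One-Shot} and \prot{Few-Seeds} in alternate rounds achieves the smaller
of their two bounds. This matches Theorem~\ref{thm:diameter}(b) up to a constant
factor when $D\ge n/\log n$, and up to a factor of $O(\log^2 n)$ when $D\ge\log n$.
We leave the exact logarithmic factors for smaller diameters open.

\section{Extending to Maximal Independent Set}
\label{sec:mis}

Theorem~\ref{thm:blackout} says nothing about what the protocol is trying to compute,
so it applies to other problems that require neighbors to communicate. We illustrate
this with the \defn{maximal independent set} problem. Here the nodes have no inputs,
and each node must decide whether to \defn{join}, so that the nodes that join form a
maximal independent set of $G$.

\begin{corollary}
\label{cor:mis}
Let $G$ be the path on $n$ nodes and let $G'$ be complete. There is a
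$T=\Omega(n/\log n)$ with the following property. For every protocol without
collision detection, there are an assignment and an oblivious scheduler under which,
with probability at least $1-1/n$, the nodes that have joined by the end of round
$T$ do not form a maximal independent set of $G$.
\end{corollary}

\begin{proof}
Take $\epsilon=1/100$ in Theorem~\ref{thm:blackout}, and let
$T=\lfloor n/(2CK)\rfloor$, so that $K\ell\le n/2$ and $K\ell=\Omega(n)$.

Without collision detection, a process that receives no message in the first $T$
rounds behaves in a way that depends only on its random string. Call the process
\defn{eager} if, in that situation, it joins by the end of round $T$. Either at least
$n/2$ processes are eager with probability at least $1/2$ each, or at least $n/2$
processes are eager with probability less than $1/2$ each. Choose $P$ from the larger
of these two classes, and take the assignment and scheduler given by
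Theorem~\ref{thm:blackout}.

The legs contain at least $K\ell/4$ disjoint triples of consecutive nodes. Call a
triple \defn{bad} if all three of its processes are eager or none of them is. By the
choice of $P$, each triple is bad with probability at least $1/8$, and different
triples are independent. By a Chernoff bound, at least $K\ell/40$ triples are bad,
except with probability $e^{-\Omega(n)}$. Meanwhile, except with probability
$n^{-2}$, at most $K\ell/100$ leg nodes receive a message.

So, with probability at least $1-1/n$, there is a bad triple in which no node
receives a message. If all three of its nodes join, then the resulting set is not
independent. If none of them joins, then the middle node could be added, and the set
is not maximal.
\end{proof}

\end{document}
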